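\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\F{\mathbb{F}}
\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cE{\mathcal{E}}\def\cD{\mathcal{D}}
\begin{document}
\title{Bilateral $q$-Selberg integrals at resonant exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Forrester evaluated a combination of bilateral $n$-dimensional Jackson integrals of Selberg type with two pairs of parameters and exponent $\alpha=1$. We extend their formula to any number of pairs and to every resonance $q^\alpha t^r\in q^{\Z}$, $0\le r<n$. The extension is a product formula for a determinant of explicit combinations of bilateral sums, and theirs is the case of size one. We also prove the converse. If $t,t^2,\ldots,t^n\notin q^{\Z}$, the $q$-difference system of the integral is irreducible off the resonances, and on a resonance our combinations give its only proper subsystem.
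\end{abstract}

{\scriptsize 2020 {\it Mathematics Subject Classification.} Primary 33D67; Secondary 33D15, 39A13}

{\scriptsize {\it Keywords.} $q$-Selberg integral; bilateral series; resonance; determinant formula; irreducibility}

\section{Introduction}
Selberg \cite{Se} expressed the integral
$$\int_{[0,1]^n}\prod_{i=1}^n z_i^{\alpha-1}(1-z_i)^{\beta-1}\prod_{j<k}|z_j-z_k|^{2\tau}\,dz_1\cdots dz_n$$
as a product of gamma functions. Several $q$-analogues of his formula concern the bilateral series
\begin{equation}\label{J}
J(\varphi;z)=(1-q)^n\sum_{\nu\in\Z^n}\varphi(zq^\nu)\Phi(zq^\nu),\qquad zq^\nu=(z_1q^{\nu_1},\ldots,z_nq^{\nu_n}).
\end{equation}
Here $\varphi$ is a symmetric polynomial, $t=q^\tau$ and, in the notation of Section 2,
$$\Phi(z)=\prod_{i=1}^n z_i^\alpha\prod_{m=1}^s\frac{(qz_i/a_m)_\infty}{(b_mz_i)_\infty}
\prod_{j<k}z_j^{2\tau-1}\frac{(qt^{-1}z_k/z_j)_\infty}{(tz_k/z_j)_\infty}(z_j-z_k).$$
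For $s=1$, Aomoto \cite{Ao} showed that $J(1;z)$ is a product for every $\alpha$. For $s=2$ one has to combine the values at several points. For $x\in(\C^*)^s$ and $\mu\in\N^s$ write
\begin{equation}\label{xmu}
x_\mu=(x_1,x_1t,\ldots,x_1t^{\mu_1-1},\ \ldots,\ x_s,x_st,\ldots,x_st^{\mu_s-1}).
\end{equation}

\begin{prop}[Ito--Forrester {\cite[Theorem 4.1]{IF}}]\label{IF}
Let $s=2$ and $\alpha=1$. Suppose that $|qt^{2k-2}|<1$ and $q<|a_1a_2b_1b_2t^{2k-2}|$ for $1\le k\le n$. Put
$$\beta_i=\prod_{k=1}^{i}\frac{(x_1t^{k-1})^{-1-2(n-k)\tau}}{\theta(t^{1-k}x_2/x_1)}
\prod_{k=1}^{n-i}\frac{(x_2t^{k-1})^{-1-2(n-i-k)\tau}}{\theta(t^{i-k+1}x_1/x_2)}.$$
Then $\sum_{i=0}^n\beta_iJ(1;x_{(i,n-i)})$ is equal to
\begin{equation}\label{IFprod}
(1-q)^n\prod_{k=1}^n\frac{(q)_\infty(t)_\infty\,\theta(x_1x_2b_1b_2t^{n+k-2})}{(t^k)_\infty(q/a_1a_2b_1b_2t^{n+k-2})_\infty}
\prod_{i,j=1}^2\frac{(q/a_ib_jt^{k-1})_\infty}{\theta(x_ib_jt^{k-1})}.
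\end{equation}
\end{prop}

The unilateral case $x=a$ is due to Tarasov--Varchenko \cite{TV} and Stokman \cite{St}. For a positive integer $\tau$ it becomes the integral of Askey and Evans \cite{As,Ev}.

For general $s$ the sums (\ref{J}) satisfy a $q$-difference system of rank $\binom{s+n-1}{n}$; see \cite{AK,It}. Ito and Noumi \cite{IN} evaluated its full determinant. For $s=2$ that determinant has size $n+1$, so Proposition \ref{IF} is finer information: it exhibits a subsystem of rank one and solves it. Tarasov and Varchenko \cite[\S5]{TV} treat the corresponding special exponent for all $s$ in the setting of contour integrals. For $n=1$ the bilateral form of their determinant is equivalent to the $q$-Dixon--Anderson formula of \cite{IF2}. In another direction, Ito and Forrester \cite{IF3} have recently extended the contour integral behind Proposition \ref{IF} by adding parameters subject to a balancing condition.

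Our aim is to find all formulae of the kind of Proposition \ref{IF}, with the $a_m$ and $b_m$ left free. Call the exponent $\alpha$ {\it resonant} if
$$q^\alpha t^r\in q^{\Z}\qquad\mbox{for some } r\in\{0,1,\ldots,n-1\}.$$
For every $s\ge2$ and every $r$ we construct $\binom{s+n-1}{s-1}-\binom{s+n-r-2}{s-1}$ combinations of bilateral sums, with coefficients in product form and with $x_1,\ldots,x_s$ free. The main theorem, Theorem \ref{main}, evaluates their determinant. Proposition \ref{IF} is the case $s=2$, $r=0$. For $r\ge1$ the formula appears to be new even when $x=a$.

Theorem \ref{conv} shows that the list is complete, provided that none of $t,t^2,\ldots,t^n$ lies in $q^{\Z}$. A non-resonant exponent admits no proper subsystem, and a resonant one admits only ours. In particular, a combination of the $J(1;x_\mu)$ can be a single product only if $s=2$ and $q^\alpha\in q^\Z$.

We obtain the determinant by computing the residue of (\ref{J}) with respect to $\alpha$. It is a Jackson integral in $n-r-1$ variables, and the combinations that annihilate it make the Ito--Noumi matrix block triangular. These combinations come from Rosengren's elliptic Jackson summation \cite{Ro}. For $r=0$ the residues correspond to the boundary subspace of \cite{TV}; for resonant cycles of ordinary Selberg type integrals see \cite{MY}. The converse uses truncation as in \cite{IF}, an asymptotic direction of the kind studied in \cite{AK,TV}, and Ismail's continuation argument \cite{Is}.

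Section 2 fixes the notation. Section 3 recalls the Ito--Noumi determinant and computes the residue. Section 4 contains the main theorem, its special cases and its proof, and Section 5 contains the converse. The Appendix derives the difference system.

\section{The Jackson integral in symmetric form}
Fix $0<q<1$ and let $\N=\{0,1,2,\ldots\}$. In an expression such as $q/abt$, everything after the stroke is in the denominator. We write
$$(u)_\infty=\prod_{l\ge0}(1-q^lu),\qquad \theta(u)=(u)_\infty(q/u)_\infty,\qquad [u]_k=\prod_{l=0}^{k-1}\theta(t^lu),$$
so that $\theta(qu)=\theta(1/u)=-\theta(u)/u$. Put
$$A=a_1\cdots a_s,\quad B=b_1\cdots b_s,\quad X=x_1\cdots x_s,\quad \Pi(z)=z_1\cdots z_n,\quad \xi=q^\alpha t^{n-1}.$$
The point $x$ is always generic, and $xt^\mu=(x_1t^{\mu_1},\ldots,x_st^{\mu_s})$. Let
$$Z_k=\{\mu\in\N^s\,;\,|\mu|=\mu_1+\cdots+\mu_s=k\},\qquad d_k=|Z_k|=\binom{s+k-1}{k},$$
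with $d_k=0$ for $k<0$. For $\kappa\in Z_n$, let $m_\kappa(z)$ be the monomial symmetric polynomial in which $\kappa_i$ of the variables have exponent $s-i$, for $1\le i\le s$.

Define
$$\rho(u)=\prod_{m=1}^s\frac{(qu/a_m)_\infty}{(b_mu)_\infty},\qquad
\omega(u)=\frac{(qu/t)_\infty(q/tu)_\infty}{(qu)_\infty(q/u)_\infty},\qquad
W(z)=\prod_{i}\rho(z_i)\prod_{i<j}\omega(z_i/z_j),$$
and
\begin{equation}\label{K}
K(\varphi;z)=K_n(\varphi;z;\xi)=\sum_{\nu\in\Z^n}\xi^{\nu_1+\cdots+\nu_n}\varphi(zq^\nu)W(zq^\nu).
\end{equation}
This is (\ref{J}) with its multivalued factor removed:
\begin{equation}\label{JK}
J(\varphi;z)=(1-q)^nh(z)K(\varphi;z),\qquad h(z)=\prod_i z_i^\alpha\prod_{j<k}z_j^{2\tau}\frac{\theta(z_k/z_j)}{\theta(tz_k/z_j)}.
\end{equation}
Indeed $\Phi=hW$, and the shift $z_i\to qz_i$ multiplies $h$ by $\xi$. Integer shifts of $\alpha$ can be absorbed in $\varphi$, since
\begin{equation}\label{shift}
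K_n(\Pi\varphi;z;\xi)=\Pi(z)K_n(\varphi;z;q\xi).
\end{equation}

The {\it regularization} of a function $f(z)$ is $\hat f=f\prod_{i,m}\theta(b_mz_i)$. Let $\cH$ be the space of symmetric functions $f$ such that $\hat f$ is holomorphic on $(\C^*)^n$ and each shift $z_i\to qz_i$ multiplies $f$ by $\xi^{-1}$. For $n=1$ the functions $\hat f$ form an $s$-dimensional space of theta functions of order $s$. In general $\cH$ is the $n$th symmetric power of the space for $n=1$, so $\dim\cH=d_n$.

\begin{lem}\label{cones}
Let $\varphi$ be a symmetric Laurent polynomial of degree at most $d$ in each variable, whose monomials have total degree at least $o_k$ in any $k$ of the variables. The series {\rm(\ref{K})} converges absolutely, away from the poles of its terms, if
\begin{equation}\label{cv}
q^{o_k}|\xi t^{k-n}|^k<1\quad\mbox{and}\quad q^{s-d}<|\xi ABt^{n-k}|\qquad(1\le k\le n).
\end{equation}
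In this domain $K(\varphi)\in\cH$, and its regularization is holomorphic in $z$ and the parameters, including at $a_m^{-1}=0$. It continues meromorphically to all $t,\xi,a_m,b_m\in\C^*$.
\end{lem}
\begin{proof}
Take $z$ generic. We use the following factorizations, the first for small $u$ and the second for large $u$:
\begin{equation}\label{fact}
\omega(u)=\omega(1/u)=\frac{\theta(tu)}{\theta(u)}\cdot\frac{(1-u)(qu/t)_\infty}{(tu)_\infty},\qquad
\rho(u)=\prod_m\frac{\theta(qu/a_m)}{\theta(b_mu)}\cdot\frac{(q/b_mu)_\infty}{(a_m/u)_\infty}.
\end{equation}
Under $u\to qu$ the theta quotients are multiplied by $t^{-1}$ and $AB/q^s$ respectively.

List $\nu_1,\ldots,\nu_n$ and the number $0$ in decreasing order, breaking ties by a fixed ordering of these $n+1$ symbols. This divides $\Z^n$ into $(n+1)!$ cones. In each cone the $n$ gaps between neighbours, diminished by $0$ or $1$, are free coordinates $l\in\N^n$. Widening a gap above $0$ multiplies some $k$ of the variables by $q$. Widening a gap below $0$ divides some $k$ of them by $q$. In both cases $k(n-k)$ ratios of variables change. By (\ref{fact}) the sum over a cone therefore has the form
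\begin{equation}\label{cone}
\sum_{l\in\N^n}Y_1^{l_1}\cdots Y_n^{l_n}F(q^{l_1},\ldots,q^{l_n}).
\end{equation}
Here $F$ is holomorphic near $(q^{\N}\cup\{0\})^n$, and $Y_j$ equals $q^{o_k}(\xi t^{k-n})^k$ or $(q^{s-d}/\xi ABt^{n-k})^k$ for the two kinds of gap. This proves convergence under (\ref{cv}). The ratios $\rho(qu)/\rho(u)$ and $\omega(qu)/\omega(u)$ are rational, so the geometric bounds on the terms hold locally uniformly whenever $z_i/z_j,\,b_mz_i\notin q^\Z$, even if some $a_m^{-1}=0$.

The sum has at most simple poles along the excluded hypersurfaces. A symmetric function cannot have a simple pole along $z_i=z_j$, and quasi-periodicity then removes the poles along $z_i/z_j\in q^\Z$. Hence $K(\varphi)\in\cH$.

By Cauchy's formula, (\ref{cone}) equals
\begin{equation}\label{cauchy}
\oint F(y)\prod_{j=1}^n\phi(Y_j,y_j)\frac{dy_j}{2\pi\sqrt{-1}},\qquad \phi(Y,y)=\sum_{l\ge0}\frac{Y^l}{y-q^l},
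\end{equation}
where each contour surrounds $q^\N\cup\{0\}$. The relation $y\phi(Y,y)=(1-Y)^{-1}+\phi(qY,y)$ continues $\phi$ to all $Y$, with simple poles at $Y\in q^{-\N}$. This gives the continuation for generic $z$. At any other $z$ the regularization is its own mean over a small circle of generic points.
\end{proof}

\section{The integral for a general exponent}
\subsection{The Ito--Noumi determinant}
Put
$$V(x)=\prod_{1\le i<j\le s}x_i\theta(x_j/x_i),\qquad G_l=\frac{(q)_\infty(qt^{-l})_\infty}{(qt^{-1})_\infty},$$
\begin{equation}\label{P}
P_k=\frac{\theta(\xi XBt^k)}{(q/\xi ABt^k)_\infty}\prod_{i,j=1}^s\frac{(q/a_ib_jt^{n-1-k})_\infty}{\theta(x_ib_jt^{n-1-k})}.
\end{equation}

\begin{prop}[Ito--Noumi, the determinant formula of \cite{IN}]\label{IN}
We have
\begin{equation}\label{D}
D_n(\xi):=\det\big(K(m_\kappa;x_\mu)\big)_{\kappa,\mu\in Z_n}
=\prod_{\substack{\mu\in\N^s\\|\mu|<n}}V(xt^\mu)\prod_{k=0}^{n-1}\bigg(\frac{G_{n-k}^{\,s}P_k}{(\xi t^{-k})_\infty}\bigg)^{d_k}.
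\end{equation}
\end{prop}
\begin{remark}
In \cite{IN} the entries are the regularizations multiplied by $(1-q)^n$. (The ratios $z_j/z_k$ in the regularizing factor there are to be read as $z_k/z_j$, as the stated quasi-periodicity requires.) The rows there use Schur polynomials, which differ from the $m_\kappa$ by a unitriangular matrix. The overall sign depends on how rows are matched with columns. To fix it, let $q\to0$ and then $\xi,b\to0$. The matrix becomes $(m_\kappa(x_\mu))$, and its diagonal product dominates the determinant when $|x_1|\gg\cdots\gg|x_s|$.
\end{remark}

For $s=1$ the space $\cH$ is one-dimensional, and (\ref{D}) amounts to Aomoto's formula
\begin{equation}\label{Ao}
K(1;z)=\prod_{k=0}^{n-1}\frac{G_{k+1}\,(q/a_1b_1t^k)_\infty}{(\xi t^{-k})_\infty(q/\xi a_1b_1t^k)_\infty}\prod_{i=1}^n\frac{\theta(\xi b_1z_i)}{\theta(b_1z_i)}.
\end{equation}

\subsection{The residue with respect to the exponent}
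From now on
$$0\le r\le n-1,\qquad p=r+1,\qquad N=n-p.$$
By (\ref{shift}), every resonance can be moved to $q^\alpha t^r=1$, that is, to $\xi=t^N$. For a symmetric function $g$ of $N$ variables set
$$(\cE g)(z)=\sum_{\substack{I\subset\{1,\ldots,n\}\\|I|=p}}g(z_{I^c})\prod_{i\in I,\ j\notin I}\frac{\theta(tz_i/z_j)}{\theta(z_i/z_j)}.$$
For a symmetric polynomial $\varphi$ put $\varphi^0=\varphi(z_1,\ldots,z_N,0,\ldots,0)$. We agree that $K_0(c)=c$ for a constant $c$, and that $D_0=1$.

\begin{prop}\label{res}
For generic $t,a,b$ and any symmetric polynomial $\varphi$,
$$\lim_{\xi\to t^N}(1-\xi t^{-N})K_n(\varphi;\,\cdot\,;\xi)=\Lambda\,\cE K_N(\varphi^0;\,\cdot\,;t^n),\qquad
\Lambda=\frac{G_1\cdots G_p}{(q)_\infty\prod_{l=1}^r(t^{-l})_\infty}.$$
\end{prop}
\begin{proof}
As in Lemma \ref{cones} we may take $z$ generic. Use (\ref{cone}) with all $o_k=0$. The only $Y_j$ that reaches $q^{-\N}$ at $\xi=t^N$ is $(\xi t^{-N})^p$. It belongs to the gap just below the $p$ largest $\nu_i$, in the cones where this gap lies above $0$. Let $I$ be the set of these $p$ indices.

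By (\ref{cauchy}), the limit removes the summation over this gap, sets the corresponding argument of $F$ equal to $0$, and contributes a factor $1/p$. Thus the variables indexed by $I$ become $0$ in $\varphi$ and in $\rho$. For $i\in I$ and $j\notin I$, only the theta quotient in (\ref{fact}) remains of the factor $\omega$, and it equals $t^{\nu_j-\nu_i}\theta(tz_i/z_j)/\theta(z_i/z_j)$. At $\xi=t^N$ we have
$$\xi^{\nu_1+\cdots+\nu_n}\prod_{i\in I,\ j\notin I}t^{\nu_j-\nu_i}=\prod_{j\notin I}(t^n)^{\nu_j}.$$
So the summand is a function of $(\nu_j)_{j\notin I}$ times a function of the differences of the $\nu_i$, $i\in I$.

Fix $I$. The orderings of $(\nu_j)_{j\notin I}$ and $0$, with their $N$ gaps, form the cone decomposition of $K_N(\varphi^0;z_{I^c};t^n)$. The orderings inside $I$, with their $p-1$ gaps and the factor $1/p$, give a function $\Lambda(z_I)$. It is built from $\omega$ alone, so it does not depend on $n,s,a,b$ or $\varphi$. To identify it, take $n=p$, $s=1$ and $\varphi=1$. Then (\ref{Ao}) shows that $\Lambda(z_I)$ is the stated constant.
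\end{proof}

\section{Product formulae at the resonances}
\subsection{The main theorem}
Let $s\ge2$. For $x,y\in(\C^*)^s$ and $\mu\in\N^s$ put
\begin{equation}\label{c}
c_\mu(x,y)=\frac{V(xt^\mu)}{V(x)}\prod_{i,j=1}^s\frac{[x_i/y_j]_{\mu_i}}{[tx_i/x_j]_{\mu_i}}.
\end{equation}
Let $Z_k^{(r)}=\{\lambda\in Z_k\,;\,\lambda_s\le r\}$. This set has
$$e_k=d_k-d_{k-r-1}$$
elements. For $\lambda\in Z_n^{(r)}$ and a function $f(z)$ define
\begin{equation}\label{S}
S_\lambda f=\sum_{\mu\in Z_n}c_{\lambda\mu}f(x_\mu),\qquad c_{\lambda\mu}=\frac{c_\mu(x,y^\lambda)}{c_\lambda(x,y^\lambda)},
\end{equation}
where
$$y^\lambda=(x_1t^{\lambda_1},\ldots,x_{s-1}t^{\lambda_{s-1}},\,x_st^{\lambda_s-r-1}).$$
For generic $t$ the denominator is nonzero, because $\lambda_s\le r$. The factors $[t^{-\lambda_i}]_{\mu_i}$ show that $c_{\lambda\mu}=0$ unless $\mu_i\le\lambda_i$ for all $i<s$. The coefficients do not depend on $a$ or $b$.

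\begin{thm}\label{main}
Let $s\ge2$, $0\le r\le n-1$ and $q^\alpha t^r=1$. Then
\begin{equation}\label{mainf}
\det\big(S_\lambda K(m_\kappa)\big)_{\kappa,\lambda\in Z_n^{(r)}}
=C_r\prod_{\substack{\mu\in\N^s\\|\mu|<n,\ \mu_s\le r}}V(xt^\mu)\ \prod_{k=0}^{n-1}\big(G_{n-k}^{\,s-1}P_k\big)^{e_k}.
\end{equation}
Here $P_k$ is given by {\rm(\ref{P})} with $\xi=t^N$, $N=n-r-1$, and
$$C_r=\prod_{l=1}^r\frac{G_l^{\,d_{n-l}-d_N}}{(t^{-l})_\infty^{\,d_{N+l}-d_N}},\qquad\mbox{so that }\ C_0=1.$$
This is an identity of meromorphic functions of $t,a,b,x$. All series in it converge absolutely if
\begin{equation}\label{maincv}
q^{\max(k-r,0)}|t|^{k(k-r-1)}<1\quad\mbox{and}\quad q<|ABt^{N+k-1}|\qquad(1\le k\le n).
\end{equation}
\end{thm}
\begin{remark}
For every $r$, condition (\ref{maincv}) holds when $|t|$ is slightly larger than $1$ and $|AB|$ is large. For $s=2$ the determinant has size $r+1$, whatever the dimension $n$. For $r=0$ it has size $\binom{s+n-2}{n}$, and by (\ref{shift}) it may be read as a formula for $\alpha=1$ and the monomial symmetric polynomials of degree at most $s-2$ in each variable.
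\end{remark}

Before the proof we give two special cases.

\begin{cor}
The formula of Proposition {\rm\ref{IF}} holds under the weaker conditions $|qt^{k-1}|<1$ and $q<|a_1a_2b_1b_2t^{n+k-2}|$ for $1\le k\le n$.
\end{cor}
\begin{proof}
Take $s=2$ and $r=0$. The only index is $\lambda=(n,0)$, we have $m_\lambda=\Pi$, and all $e_k=1$. The sum $J(1;z)$ for $\alpha=1$ is $J(\Pi;z)$ for $\alpha=0$. With $w=x_2/x_1$ and $j=n-i$, (\ref{c}) gives
$$c_{\lambda,(i,j)}=(-1)^jt^{\binom j2}\frac{[t]_n}{[t]_i[t]_j}\,\frac{\theta(t^{j-i}w)\,[t^{1-n}w]_n}{[t^{-i}w]_{n+1}}.$$
For $\alpha=0$ the product $h(x_{(i,j)})$ in (\ref{JK}) telescopes, and we get
$$\beta_ih(x_{(i,j)})=\frac{\theta(t)^n}{\Pi(x_{(i,j)})[t]_i[t]_j[t^{j-i+1}w]_i[t^{i-j+1}/w]_j}
=\frac{\theta(t)^n\,c_{\lambda,(i,j)}}{[t]_n\prod_{k=0}^{n-1}V(x_1t^k,x_2)}.$$
Since $G_l\,\theta(t)/\theta(t^l)=(q)_\infty(t)_\infty/(t^l)_\infty$, the product (\ref{IFprod}) follows from (\ref{mainf}).
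\end{proof}

For a positive integer $\tau$ we obtain an extension of the Askey--Evans integral to $s$ end points. Write
$$\int_{u\infty}^{v\infty}f(z)\frac{d_qz}{z}=(1-q)\sum_{l\in\Z}\big(f(vq^l)-f(uq^l)\big).$$

\begin{cor}
Let $r=0$ and let $\tau$ be a positive integer. Then {\rm(\ref{mainf})} holds with $G_l$ replaced by its limit as $t\to q^\tau$, and
$$S_\lambda K(\varphi)=\frac{\Pi(x_\lambda)^{-(n-1)\tau}}{(1-q)^n}\int\varphi(z)\,\Pi(z)^{(n-1)\tau}W(z)\,\frac{d_qz_1}{z_1}\cdots\frac{d_qz_n}{z_n},$$
where $\lambda_i$ of the variables run from $x_s\infty$ to $x_i\infty$, for each $i<s$.
\end{cor}
\begin{proof}
The $G_l$ and $c_{\lambda\mu}$ have finite limits. In Lemma \ref{closed} below, $E_{\gamma\mu}$ with $\mu_i=\gamma_i+1$ tends to $\mu_i\Pi(x_\mu)^{-(n-1)\tau}$ times a nonzero factor depending only on $\gamma$. So (\ref{cE}) says that the polynomial
$$\sum_{\mu\in Z_n} c_{\lambda\mu}\,\Pi(x_\mu)^{-(n-1)\tau}u_1^{\mu_1}\cdots u_s^{\mu_s}$$
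is annihilated by $\sum_i\partial/\partial u_i$. At $u_s=0$ only the term $\mu=\lambda$ survives. Hence the polynomial is $\Pi(x_\lambda)^{-(n-1)\tau}\prod_{i<s}(u_i-u_s)^{\lambda_i}$. The assertion follows because $\Pi^{(n-1)\tau}K(\varphi)$ is symmetric and $q$-periodic.
\end{proof}

\subsection{Vanishing of the residue and proof of the main theorem}
We need a special case of Rosengren's summation \cite[Theorem 5.1]{Ro}: for $p\ge1$,
\begin{equation}\label{Ro}
\sum_{\kappa\in Z_p}c_\kappa(u,y)=0\qquad\mbox{if}\quad u_1\cdots u_s=y_1\cdots y_s.
\end{equation}
In his notation this is the case $a_{n+1}=b$, with base $t$ and nome $q$.

\begin{lem}\label{closed}
We have $(\cE g)(x_\mu)=\sum_{\gamma\in Z_N}g(x_\gamma)E_{\gamma\mu}$. Here $E_{\gamma\mu}=0$ unless $\kappa=\mu-\gamma$ lies in $\N^s$, and in that case
\begin{equation}\label{E}
E_{\gamma\mu}=\prod_{i,j=1}^s\frac{[t^{1+\gamma_i}x_i/x_j]_{\kappa_i}}{[t^{1+\gamma_i-\gamma_j}x_i/x_j]_{\kappa_i}}.
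\end{equation}
Moreover $S_\lambda\cE=0$. More precisely,
\begin{equation}\label{cE}
\sum_{\mu\in Z_n}E_{\gamma\mu}c_{\lambda\mu}=0\qquad(\gamma\in Z_N,\ \lambda\in Z_n^{(r)}).
\end{equation}
\end{lem}
\begin{proof}
A term of $\cE g$ vanishes if $z_j=tz_i$ for some $i\in I$, $j\notin I$. So at $z=x_\mu$ the set $I$ consists of the last $\kappa_i$ entries of the $i$th block of (\ref{xmu}), for each $i$, and $z_{I^c}=x_\gamma$. For an entry $u$ indexed by $I$, the product over the $j$th block of $x_\gamma$ telescopes to $\theta(tu/x_j)/\theta(t^{1-\gamma_j}u/x_j)$. This gives (\ref{E}).

From $[u]_{k+l}=[u]_k[t^ku]_l$ we obtain
$$E_{\gamma,\gamma+\kappa}\,c_{\gamma+\kappa}(x,y)=c_\gamma(x,y)\,c_\kappa(xt^\gamma,y).$$
The coordinates of $xt^\gamma$ and those of $y^\lambda$ have the same product $Xt^N$. Hence (\ref{cE}) follows from (\ref{Ro}).
\end{proof}

Let $\epsilon_1,\ldots,\epsilon_s$ be the unit vectors of $\N^s$. The complement of $Z_n^{(r)}$ in $Z_n$ is $Z_N+p\epsilon_s$.

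\begin{lem}\label{detE}
The square matrix $E'=(E_{\gamma,\gamma'+p\epsilon_s})_{\gamma,\gamma'\in Z_N}$ has determinant
$$\det E'=\prod_{l=1}^N\bigg(\frac{\theta(t^{p+l})}{\theta(t^l)}\bigg)^{d_{N-l}}\prod_{\substack{\mu\in\N^s\\|\mu|<N}}\frac{V(xt^{\mu+p\epsilon_s})}{V(xt^\mu)}.$$
\end{lem}
\begin{proof}
An entry vanishes unless $\gamma_i\le\gamma_i'$ for all $i<s$, so $E'$ is triangular. By (\ref{E}) its diagonal entries are
$$\prod_{j=1}^s\frac{[t^{1+\gamma_s}x_s/x_j]_p}{[t^{1+\gamma_s-\gamma_j}x_s/x_j]_p}
=\prod_{j=1}^s\prod_{l=0}^{\gamma_j-1}\frac{\theta(t^{p+\gamma_s-l}x_s/x_j)}{\theta(t^{\gamma_s-l}x_s/x_j)}.$$
The factors with $j=s$ give the first product, since $d_{N-l}$ elements of $Z_N$ have $\gamma_s\ge l$. For $j<s$, replacing $\gamma_j$ by $l$ maps the pairs $(\gamma,l)$ bijectively onto $\{\mu\in\N^s\,;\,|\mu|<N\}$. These factors give the second product.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
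For $\kappa_s\le r$, Lemma \ref{cones} applies to $m_\kappa$ with $d=s-1$ and $o_k=\max(k-r,0)$. This gives (\ref{maincv}).

Let $t,a,b$ be generic. In the matrix of $D_n(\xi)$, multiply the $d_N$ rows with $\kappa_s\ge p$ by $1-\xi t^{-N}$, and let $\xi\to t^N$. If $\kappa_s\le r$, then $m_\kappa^0=0$, so the row has no pole by Proposition \ref{res}. If $\kappa=\kappa'+p\epsilon_s$, then $m_\kappa^0=m_{\kappa'}$, and the row tends to
$$\Big(\Lambda\sum_{\gamma\in Z_N}K_N(m_{\kappa'};x_\gamma;t^n)E_{\gamma\mu}\Big)_{\mu\in Z_n}.$$
Now replace each column $\lambda\in Z_n^{(r)}$ by the combination (\ref{S}) of columns. This operation is unitriangular, because $c_{\lambda\lambda}=1$ and every other nonzero $c_{\lambda\mu}$ has $\mu_s>\lambda_s$. By (\ref{cE}) the new columns vanish in the rows with $\kappa_s\ge p$. The matrix is now block triangular, so the left-hand side of (\ref{mainf}) equals
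\begin{equation}\label{ratio}
\frac{\lim_{\xi\to t^N}(1-\xi t^{-N})^{d_N}D_n(\xi)}{\Lambda^{d_N}\,D_N(t^n)\,\det E'}.
\end{equation}

Insert (\ref{D}) and Lemma \ref{detE}. The factors $V(xt^\mu)$ with $\mu_s\ge p$ cancel. The factor $G_{N-k}^{\,s}P_k$ of $D_N(t^n)$ coincides with the factor $G_{n-k-p}^{\,s}P_{k+p}$ of $D_n$ at $\xi=t^N$. So these factors leave $\prod_k(G_{n-k}^{\,s}P_k)^{e_k}$. Using $\theta(t^l)/(t^l)_\infty=(qt^{-l})_\infty$, the rest of (\ref{ratio}) is
$$\prod_{l=1}^N\Big(\frac{G_l}{G_{l+p}}\Big)^{d_{N-l}}\prod_{l=1}^pG_l^{-d_N}\prod_{l=1}^r(t^{-l})_\infty^{\,d_N-d_{N+l}}
=C_r\prod_{l=1}^nG_l^{-e_{n-l}}.$$
This proves (\ref{mainf}).
\end{proof}

\section{Completeness of the list of resonances}
\subsection{The $q$-difference system}
In this section $s\ge2$, and $\xi$ and $t$ are fixed with
\begin{equation}\label{t}
t^l\notin q^\Z\qquad(1\le l\le n).
\end{equation}
Let $\F=\C(a,b)$ be the field of rational functions of the $a_m$ and $b_m$. Choose $v\in\N$ with $|q^v\xi t^{-k}|<1$ for $0\le k<n$. Let $\cM=\cM_n(\xi)$ be the $\F$-span of the functions $K(\Pi^v\varphi;z)$, where $\varphi$ runs over the symmetric polynomials.

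By (\ref{shift}), Lemma \ref{red} and Proposition \ref{IN}, the $d_n$ functions $K(\Pi^vm_\kappa)$ form a basis of $\cM$. In particular $\cM$ does not depend on $v$. The shifts $a_m\to qa_m$ and $b_m\to qb_m$ multiply the summand of (\ref{K}) by $\prod_i(1-z_i/a_m)$ and $\prod_i(1-b_mz_i)$ respectively, so they act on $\cM$. We call an $\F$-subspace stable under all these shifts a {\it submodule}.

By a {\it combination} we mean a map
$$L:f\mapsto\sum_{\mu\in Z_n}L_\mu f(x_\mu),$$
where the $L_\mu(a,b)$ are meromorphic, $q$-periodic in every $a_m$ and $b_m$, and not all zero. Its {\it rank} is $\dim_\F L(\cM)$. This is the rank of the $q$-difference system satisfied by the sums $LK(\Pi^v\varphi)$.

\begin{thm}\label{conv}
Assume {\rm(\ref{t})}.
\begin{enumerate}
\item If $\alpha$ is not resonant, then $0$ and $\cM$ are the only submodules. Every combination has rank $d_n$.
\item If $q^\alpha t^r=1$ with $0\le r<n$, there is exactly one further submodule, namely $\cE\cM_N(t^n)$. A combination has rank $e_n$ if it is a linear combination of the $S_\lambda$, and rank $d_n$ otherwise.
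\end{enumerate}
\end{thm}
By (\ref{shift}) these two cases cover every exponent.

\begin{cor}\label{rank1}
Assume {\rm(\ref{t})} and $|q^\alpha t^k|<1$ for $0\le k<n$. There is a combination $L$ such that $LK(1)$ satisfies a first order $q$-difference equation over $\F$ in each $a_m$ and $b_m$ if and only if $s=2$ and $q^\alpha\in q^\Z$. In that case $L$ is unique up to a factor.
\end{cor}
\begin{remark}
Any product of the form (\ref{IFprod}) satisfies such first order equations. Some condition on $t$ is needed: for $\tau=1/2$ and $s=n$, the sum $J(1;z)$ is a product for every $\alpha$, by the Milne--Gustafson summation (see \cite{IF2}). We do not classify the submodules when (\ref{t}) fails, for instance for integer $\tau$, or when relations are imposed among the $a_m$ and $b_m$.
\end{remark}

\subsection{Truncated sums}
In this subsection and the next we replace $\xi$ by $q^v\xi$, so that we may take $v=0$. Call $f\in\cM$ {\it polynomial} if $f=K(\varphi)$, where $\varphi$ is a linear combination of the $m_\kappa$ with coefficients in $\C[a^{-1},b]$. Every element of $\cM$ is a multiple of such an $f$. Let $\cD$ be the domain of those $(a^{-1},b)\in\C^s\times(\C^*)^s$ for which $q<|\xi ABt^k|$, $0\le k<n$. Put
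$$R_\mu f=\hat f(b_\mu^{-1})\qquad(\mu\in Z_n),$$
where $b_\mu^{-1}$ is the point (\ref{xmu}) for $x=b$ with all entries inverted. For polynomial $f$, the function $R_\mu f$ is holomorphic on $\cD$.

The terms of the series for $\hat f(z)$ are monomial multiples of $(\varphi\hat W)(zq^\nu)$, where
$$\hat W(z)=\prod_{i,m}(qz_i/a_m)_\infty(q/b_mz_i)_\infty\prod_{i\ne j}\frac{(qz_i/tz_j)_\infty}{(qz_i/z_j)_\infty}.$$
For generic $b$, the zeros of $(q/b_mz_i)_\infty$ and $(qz_i/tz_{i+1})_\infty$ truncate the series for $R_\mu f$. Only those points contribute whose $m$th block, for each $m$, is
\begin{equation}\label{fan}
(b_m^{-1}q^{-l_1},\,b_m^{-1}t^{-1}q^{-l_2},\ldots,b_m^{-1}t^{1-\mu_m}q^{-l_{\mu_m}}),\qquad 0\le l_1\le\cdots\le l_{\mu_m}.
\end{equation}
At the point $z=b_\mu^{-1}$ itself, the product over each block telescopes:
\begin{equation}\label{W0}
\hat W(b_\mu^{-1})=\frac{(q)_\infty^n}{(q/t)_\infty^n}\prod_{i=1}^n\prod_{m=1}^s(qz_i/a_m)_\infty(qt^{-\mu_m}/b_mz_i)_\infty.
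\end{equation}

\begin{lem}\label{prop}
If $f\in\cM$ and $R_{n\epsilon_m}f=0$ for all $m$, then $R_\mu f=0$ for all $\mu\in Z_n$.
\end{lem}
\begin{proof}
We may take $f$ polynomial. Renumber the parameters so that the nonzero entries of $\mu$ are $\mu_1,\ldots,\mu_{s'}$. Fix $a_m$ and $b_m$ for $m>s'$, and put
\begin{equation}\label{term}
a_m^{-1}=q^{j_m}t^{\mu_m-1}b_m\qquad(m\le s').
\end{equation}
We take the integers $j_m\ge0$ large, so that we stay in $\cD$. The factor $(qz_i/a_m)_\infty$ now forces $l_{\mu_m}\le j_m$ in (\ref{fan}). The sum is finite, and therefore
$$R_\mu f=Q(b_1,\ldots,b_{s'})\,\hat W(b_\mu^{-1})$$
with $Q$ rational and $\hat W(b_\mu^{-1})$ given by (\ref{W0}).

Next specialize $b_m=b_1t^{\mu_1+\cdots+\mu_{m-1}}q^{k_m}$ for $m\le s'$, with $b_1$ generic and integers $0=k_1\le\cdots\le k_{s'}$. Then $b_\mu^{-1}$ agrees with $b_{n\epsilon_1}^{-1}$ up to powers of $q$, so $R_\mu f=0$ by quasi-periodicity.

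On the other hand, (\ref{W0}) does not vanish there. Its factors with $m>s'$ are nonzero because $b_1$ is generic. Those with $m\le s'$ have the form $(q^kt^l)_\infty$ with $|l|\le n$. For $l\ne0$ they are nonzero by (\ref{t}). For $l=0$ we have $k=1+j_m$ or $k=1+k_{m+1}-k_m$, so $k\ge1$.

Thus the numerator of $Q$ vanishes on a Zariski dense set, and $Q=0$. Hence $R_\mu f$ vanishes at the points (\ref{term}) for all large $j_1,\ldots,j_{s'}$. It is holomorphic in $(a_1^{-1},\ldots,a_{s'}^{-1})$ near $0$, so it vanishes identically.
\end{proof}

\begin{lem}\label{ker}
Let $\cM'=\{f\in\cM\,;\,R_\mu f=0\mbox{ for all }\mu\in Z_n\}$. If $\alpha$ is not resonant, then $\cM'=0$. If $\xi\in t^Nq^\Z$, then $\dim_\F\cM'\le d_N$.
\end{lem}
\begin{proof}
Let $\zeta\in\C^*$, and take a basis of the symmetric holomorphic functions that are divided by $(-z_i)^s\zeta$ under $z_i\to qz_i$. The determinant of its values at the points $x_\mu$ is a nonzero constant times
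\begin{equation}\label{ev}
\prod_{|\mu|<n}V(xt^\mu)\prod_{k=0}^{n-1}\theta(\zeta Xt^k)^{d_k}.
\end{equation}
This follows from (\ref{D}) and (\ref{t}), applied with auxiliary generic parameters for which $\xi B=\zeta$.

The functions $\hat f(z^{-1})$, $f\in\cH$, form this space with $\zeta=q^s/\xi B$. Fix a generic $b$. At $x=b$ we have $\zeta X=q^s/\xi$. So (\ref{ev}) is nonzero there in the non-resonant case, and vanishes to order $d_N$ in the resonant case. The corank of a matrix is at most the order of vanishing of its determinant. Hence the common kernel of the $R_\mu$ on $\cH$ has dimension $0$, respectively at most $d_N$. Finally, by (\ref{D}), elements of $\cM$ that are independent over $\F$ are independent over $\C$ at generic $(a,b)$.
\end{proof}

\subsection{Asymptotic behavior}
\begin{lem}\label{asym}
If a submodule $\cM_1$ contains an element $f$ with $R_{n\epsilon_m}f\ne0$ for some $m$, then $\cM_1=\cM$.
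\end{lem}
\begin{proof}
We may assume that $m=1$ and that $f=K(\varphi)$ is polynomial.

{\it Step 1.} At generic $(a,b)$, an $\F$-basis $f_1,\ldots,f_k$ of $\cM_1$ spans a $k$-dimensional subspace $U$ of $\cH$. The space $\cH$ does not involve $a$ and is unchanged by $q$-shifts of $b$. By (\ref{D}), $U$ is determined by the ratios of the maximal minors of $(f_i(x_\mu))$. A $q$-shift of a parameter multiplies all these minors by one rational function, so the ratios are $q$-periodic. They are also meromorphic in each $a_m^{-1}$ at $0$, and hence independent of $a$. Thus $U=U(b)$ depends only on $b$ modulo $q$-shifts. We must show that $U(b)=\cH$.

{\it Step 2.} Put
$$\Theta(u)=\prod_{m=2}^s\frac{\theta(qu/a_m)}{\theta(b_mu)},\qquad \sigma(u)=\prod_{m=2}^s\frac{(qu/b_m)_\infty}{(a_mu)_\infty},\qquad \eta=\prod_{m=2}^s\frac{a_mb_m}{q}.$$
Then $\Theta(qu)=\eta\Theta(u)$, and the factors of $\rho(u)$ with $m\ge2$ have product $\Theta(u)\sigma(1/u)$. Let a subscript $\delta$ denote the substitution $(a_1,b_1)\to(a_1/\delta,\delta b_1)$, which preserves $\cD$. Let $K^\circ$ be the sum (\ref{K}) for the single pair $(a_1,b_1)$, with $\xi\eta$ in place of $\xi$. Comparing terms, we find
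\begin{equation}\label{resc}
f_\delta(z/\delta)=K^\circ(\Psi;z)\prod_i\Theta(z_i/\delta),\qquad \Psi(w)=\varphi_\delta(w/\delta)\prod_i\sigma(\delta/w_i).
\end{equation}
Expand $\Psi=\sum_{j\ge j_0}\delta^j\psi_j$ at $\delta=0$. The $\psi_j$ are symmetric Laurent polynomials of degree at most $s-1$ in each variable.

Let $R^\circ\psi$ be the truncated sum that belongs to $K^\circ(\psi)$ at $b_{n\epsilon_1}^{-1}$. On its support (\ref{fan}) the $1/w_i$ are bounded, and $\eta a_1b_1=AB/q^{s-1}$. So each $R^\circ\psi_j$ converges on all of $\cD\cap(\C^*)^{2s}$, and $R^\circ\Psi=\sum_j\delta^jR^\circ\psi_j$ for small $\delta$. By (\ref{resc}) and the hypothesis, $R^\circ\Psi$ is not identically zero. Let $j_1$ be the least index with $R^\circ\psi_{j_1}\not\equiv0$, and put $j_2=j_1-j_0+1$.

{\it Step 3.} Take generic parameters in $\cD$ with $|\eta|=q^H$ and $H>j_2$. For given $b$ these conditions hold on an open set of $a$: take $a_2$ small and then $a_1$ large. Let $z$ be generic, $w=zq^\nu$ and $\delta\in q^\N$.

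On the lattices $z_i^{-1}q^\Z$ we have $\sigma(u)=O((1+|u|)^H)$. Hence $\sigma(u)$ differs there from its Taylor polynomial of degree $j_2-1$ by $O(|u|^{j_2}(1+|u|)^{H-j_2})$. It follows that, uniformly in $\nu$ and $\delta$,
$$\Psi(w)=\sum_{j=j_0}^{j_1}\delta^j\psi_j(w)+O\big(\delta^{j_1+1}\Omega(w)\big),\qquad \Omega(w)=\prod_i(1+|w_i|^{-1})^H(1+|w_i|)^{s-1},$$
and $\psi_j=O(\Omega)$ for $j\le j_1$. The series $K^\circ(\Omega)$ converges absolutely. Indeed, for small $w_i$ the growth $|w_i|^{-H}$ is offset by $|\eta|^{\nu_i}$, so the conditions (\ref{cv}) are the same as for $f$.

For $j\le j_1$, Lemma \ref{cones} for a single pair of parameters gives
$$K^\circ(\psi_j;z)=\chi_j\prod_i\frac{\theta(\xi\eta b_1z_i)}{\theta(b_1z_i)},\qquad\mbox{and so}\qquad R^\circ\psi_j=\chi_j\prod_{k=0}^{n-1}\theta(\xi\eta t^{-k}),$$
with $\chi_j$ independent of $z$. Therefore $\chi_j=0$ for $j<j_1$, and $\chi_{j_1}\ne0$.

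For $\delta\in q^\N$ the left-hand side of (\ref{resc}) is a constant multiple of $f_\delta(z)\in U(b)$, and $\Theta(z_i/\delta)$ is a constant multiple of $\Theta(z_i)$. Rescaling and letting $\delta\to0$, we conclude that
$$\prod_{i=1}^ng(z_i)\in U(b),\qquad g(u)=\frac{\theta(\xi\eta b_1u)}{\theta(b_1u)}\,\Theta(u).$$
Since $U(b)$ does not depend on $a$, this holds for all $a_2,\ldots,a_s\in\C^*$ by analytic continuation. These $s-1$ zeros of $\hat g$ are arbitrary, so up to a scalar $g$ is an arbitrary element of the space $\cH$ for $n=1$. The $n$th powers span the $n$th symmetric power. Hence $U(b)=\cH$.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem {\rm\ref{conv}}]
By Lemmas \ref{asym} and \ref{prop}, every proper submodule lies in $\cM'$. In the non-resonant case $\cM'=0$ by Lemma \ref{ker}.

Let $\xi=t^N$. We first show that $\cE\cM_N(t^n)\subset\cM$. Let $\psi$ be a symmetric polynomial in $N$ variables that is divisible by a high power of $z_1\cdots z_N$, and choose $\varphi$ with $\varphi^0=\psi$. For the moment let $t$ and $\xi$ vary. By Lemma \ref{red} and (\ref{D}),
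$$K(\varphi)=\sum_{\kappa\in Z_n}Q_\kappa K(\Pi^vm_\kappa),\qquad Q_\kappa\in\C(t,\xi,a,b).$$
Multiply by $1-\xi t^{-N}$, let $\xi\to t^N$, and then let $t$ tend to its given value. By Proposition \ref{res} the left-hand side tends to $\Lambda\,\cE K_N(\psi;\,\cdot\,;t^n)$, and $\Lambda$ is finite and nonzero by (\ref{t}). In both limits the matrix $(K(\Pi^vm_\kappa;x_\mu))$ stays finite and invertible. By Cramer's rule the coefficients have finite limits, and these are rational in $a,b$. This proves the inclusion.

The map $\cE$ commutes with the shifts. It is injective on $\cM_N(t^n)$, because $\det E'\ne0$ and, by (\ref{D}), an element of $\cM_N(t^n)$ is determined by its values at the $x_\gamma$. So its image is a proper submodule of dimension $d_N$. By Lemma \ref{ker} this image contains every proper submodule. By (\ref{t}), the value $\xi=t^n$ is not resonant for $N$ variables. So by the first case, or trivially if $N=0$, the image has no nonzero proper submodule.

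Finally, the kernel of a combination $L$ is a submodule, and it is proper by (\ref{D}). Hence it is $0$, or else we are in the resonant case and it is $\cE\cM_N(t^n)$. The latter happens exactly when $\sum_\mu E_{\gamma\mu}L_\mu=0$ for all $\gamma\in Z_N$. The matrix $(E_{\gamma\mu})$ has rank $d_N$. So by (\ref{cE}) the $e_n$ independent vectors $(c_{\lambda\mu})_\mu$ span the solutions of these equations.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{rank1}}]
For $a_1b_1t^{n-1}=1$ and large $|a_2b_2|$, the sum $R_{n\epsilon_1}K(1)$ reduces to the single term (\ref{W0}), which is not identically zero. By Lemma \ref{asym}, $K(1)$ generates $\cM$. So $LK(1)$ satisfies first order equations if and only if $L$ has rank one. Now $d_n>1$, and $e_n=1$ exactly when $s=2$ and $r=0$. The assertion follows from Theorem \ref{conv}.
\end{proof}

\appendix
\section{Appendix -- Reduction to the basis $m_\kappa$}
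For generic parameters the following reduction goes back to Aomoto and Kato; see \cite{AK,It,TV}. We include a proof because Section 5 uses it for fixed $\xi$ and $t$.

\begin{lem}\label{red}
For every symmetric polynomial $\varphi$, the sum $K(\varphi)$ is a linear combination of the $K(m_\kappa)$, $\kappa\in Z_n$, with coefficients in $\C(t,\xi,a,b)$. Their denominators are products of monomials and of factors $1+t+\cdots+t^{l-1}$ and $1-q^j\xi ABt^{n-l}$, with $1\le l\le n$ and $j\in\N$.
\end{lem}
\begin{proof}
Let $\pi=(\pi_1\ge\cdots\ge\pi_n\ge0)$ be a partition with $j=\pi_1-s\ge0$. Let $\psi_i$ be the monomial symmetric polynomial of type $(\pi_2,\ldots,\pi_n)$ in the variables other than $z_i$. Put
\begin{align*}
F_i&=t^{1-n}z_i^j\psi_i\prod_m(1-z_i/a_m)\prod_{k\ne i}\frac{z_i-tz_k}{z_i-z_k},\\
F_i'&=\xi q^jz_i^j\psi_i\prod_m(1-b_mz_i)\prod_{k\ne i}\frac{z_i-z_k/t}{z_i-z_k}.
\end{align*}
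From
$$\frac{\rho(qu)}{\rho(u)}=\prod_m\frac{1-b_mu}{1-qu/a_m},\qquad \frac{\omega(qu)}{\omega(u)}=\frac{(1-qu)(1-1/tu)}{(1-qu/t)(1-1/u)}$$
we see that the shift $z_i\to qz_i$ takes $\xi F_iW$ to $F_i'W$. Shifting the index $\nu_i$ in (\ref{K}) therefore gives $K(F)=0$ for the symmetric polynomial $F=\sum_i(F_i-F_i')$. This holds first in the domain of convergence, and then everywhere by continuation.

Let $l$ be the multiplicity of $\pi_1$ in $\pi$, and expand $F$ for $|z_1|\gg\cdots\gg|z_n|$. Its lexicographically leading monomial is $z_1^{\pi_1}\cdots z_n^{\pi_n}$. Only the terms with $i\le l$ contribute to it, and its coefficient is
$$(-1)^sA^{-1}t^{1-n}(1+t+\cdots+t^{l-1})(1-q^j\xi ABt^{n-l}).$$
By induction on the lexicographic order we can thus eliminate all monomials of degree at least $s$ in some variable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ao} K. Aomoto, On elliptic product formulas for Jackson integrals associated with reduced root systems, {\it J. Algebraic Combin.} 8 (1998), 115--126.
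\bibitem{AK} K. Aomoto and Y. Kato, Connection formula of symmetric A-type Jackson integrals, {\it Duke Math. J.} 74 (1994), 129--143.
\bibitem{As} R. Askey, Some basic hypergeometric extensions of integrals of Selberg and Andrews, {\it SIAM J. Math. Anal.} 11 (1980), 938--951.
\bibitem{Ev} R. J. Evans, Multidimensional beta and gamma integrals, {\it Contemp. Math.} 166 (1994), 341--357.
\bibitem{Is} M. E. H. Ismail, A simple proof of Ramanujan's ${}_1\psi_1$ sum, {\it Proc. Amer. Math. Soc.} 63 (1977), 185--186.
\bibitem{It} M. Ito, $q$-Difference systems for the Jackson integral of symmetric Selberg type, {\it SIGMA} 16 (2020), 113.
\bibitem{IF2} M. Ito and P. J. Forrester, The $q$-Dixon--Anderson integral and multi-dimensional ${}_1\psi_1$ summations, {\it J. Math. Anal. Appl.} 423 (2015), 1704--1737.
\bibitem{IF} M. Ito and P. J. Forrester, A bilateral extension of the $q$-Selberg integral, {\it Trans. Amer. Math. Soc.} 369 (2017), 2843--2878.
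\bibitem{IF3} M. Ito and P. J. Forrester, $q$-Selberg extensions of Gasper's two stage $q$-beta integrals, arXiv:2606.01140.
\bibitem{IN} M. Ito and M. Noumi, Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation, {\it SIGMA} 14 (2018), 077.
\bibitem{MY} K. Mimachi and M. Yoshida, Regularizable cycles associated with a Selberg type integral under some resonance condition, {\it Internat. J. Math.} 18 (2007), 395--409.
\bibitem{Ro} H. Rosengren, Elliptic hypergeometric series on root systems, {\it Adv. Math.} 181 (2004), 417--447.
\bibitem{Se} A. Selberg, Bemerkninger om et multipelt integral, {\it Norsk Mat. Tidsskr.} 26 (1944), 71--78.
\bibitem{St} J. V. Stokman, On $BC$ type basic hypergeometric orthogonal polynomials, {\it Trans. Amer. Math. Soc.} 352 (2000), 1527--1579.
\bibitem{TV} V. Tarasov and A. Varchenko, Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, {\it Ast\'erisque} 246 (1997).
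\end{thebibliography}
\end{document}
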